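\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Phase Resetting Near a Generic Heteroclinic Orbit:\\ On the Phase Response of Smooth Limit Cycles in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many neural rhythms linger near a sequence of saddle equilibria and move quickly between them. Shaw, Chiel and Thomas computed the infinitesimal phase response curve (iPRC) of one such rhythm, a planar piecewise linear system with four identical saddles. In the heteroclinic limit, the response to perturbations along the stable eigenvector vanishes up to a critical phase and diverges after it. They conjectured the same behavior for generic homoclinic and heteroclinic bifurcations. Here we obtain the leading asymptotics of the iPRC, uniformly around the orbit, for limit cycles born in a generic $C^2$ unfolding of an attracting cycle of saddles with one unstable direction each. The dimension and the number of saddles are arbitrary, and saddle-foci and saddle ratios below one are allowed. The conjecture turns out to be false, because curvature of the stable manifold creates a second critical phase. When all saddle ratios $\lambda_i$ exceed one, the response to stable perturbations vanishes on the interval $[1/(1+\lambda_i),\,1-1/\lambda_i]$ and generically diverges outside it, apart from at most one phase. This interval is nonempty exactly when $\lambda_i$ is at least the golden ratio. For generic $C^1$ families even this interval is lost. The conjectured law does hold when the stable manifold is flat, which proves it for the smooth system that Shaw et al.\ studied numerically.
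\end{abstract}

\noindent keywords (MSC): 34C05, 37C27, 37C29, 37G15, 70K44.

\section{Introduction}

Walking, breathing and feeding are driven by circuits that repeat a sequence of states, and such circuits are usually modeled by stable limit cycles \cite{ET}. Progress around the cycle is often very uneven: the trajectory stalls near one saddle equilibrium and then moves rapidly to the next. The limiting object is a heteroclinic cycle or, for a single saddle, a homoclinic loop \cite{HS}. A small static perturbation that pushes the flow into an attracting cycle of this kind creates a limit cycle of long period \cite{Reyn,Sh}. To understand how such a rhythm can be controlled, one needs to know how its timing responds to brief inputs.

Let $\gamma$ be an exponentially stable limit cycle of $\dot\xi=F(\xi)$ with period $T$. Every nearby point has an asymptotic phase $\theta\in\R/\mathbb Z$, and the \emph{infinitesimal phase response curve} (iPRC) is $Z(t)=\nabla\theta(\gamma(t))$. A small displacement $\epsilon\eta$ at time $t$ advances the phase by $\epsilon Z(t)\cdot\eta+o(\epsilon)$. We use the standard fact \cite{BMH,ET} that $z=TZ$ is the unique $T$-periodic solution of
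\begin{equation}\label{eq:adj}
\dot z=-DF(\gamma(t))^{\top}z,\qquad z\cdot F(\gamma(t))=1 .
\end{equation}

Shaw, Chiel and Thomas \cite{SCT} found $Z$ exactly for the \emph{iris system}, which consists of four identical linear saddles in the plane, with eigenvalues $1$ and $-\lambda<-1$. Suppose the limit cycle enters each linear region at distance $u$ from the stable manifold, and let $\varphi$ be the elapsed fraction of the passage. Their main theorem gives the stable and unstable components of the iPRC as
\begin{equation}\label{eq:iris}
TZ=\frac{\bigl(u^{\lambda(1-\varphi)},\,u^{\varphi}\bigr)}{u-\lambda u^\lambda}.
\end{equation}
As $u\to0$, the stable component of $Z$ tends to zero for $\varphi\le1-1/\lambda$ and diverges for larger $\varphi$. We call this dichotomy the \emph{iris law}. They conjectured that this picture persists for generic one-parameter families of $C^1$ vector fields near a heteroclinic or homoclinic bifurcation \cite[\S2 and \S8.2]{SCT}.

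Our main result, Theorem \ref{thm:main}, replaces \eqref{eq:iris} by a formula for nonlinear systems in $\R^n$. It shows that the iris law is generically false, for a geometric reason. If the stable manifold is curved, a displacement along the stable \emph{eigenvector} changes the distance to that manifold by an amount proportional to the stable coordinate. Early in the passage this coordinate is much larger than the distance itself, so the escape time is very sensitive. The effect lasts until the closest approach to the saddle, at $\varphi=1/(1+\lambda)$. It was remarked in \cite{SCT} that this phase coincides with $1-1/\lambda$ when $\lambda$ is the golden ratio. In a generic smooth system, that value of $\lambda$ is the threshold for the existence of insensitive phases. Theorem \ref{thm:iris} describes when the iris law survives, and Theorem \ref{thm:C1} disproves the conjecture in the class $C^1$ in which it was posed.

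Phase response near saddles has been studied mainly through linear models. Brown, Moehlis and Holmes \cite{BMH} derived an exponential iPRC from a linear box with instantaneous reinjection, an approximation also used in \cite{HSS,MM}. Park et al.\ \cite{PSCT} treated piecewise smooth systems, including an asymmetric iris system, and noted that the iPRC near a homoclinic bifurcation was not known in general. The birth of the limit cycle is classical \cite{HS,Reyn,Sh}, and planar passage maps and passage times have been expanded in detail \cite{MV}; we derive the estimates on the orbit that we need. Bounded adjoint solutions along the connections are the basic tool of the Melnikov--Lin method \cite{Lin,Palmer}. Sandstede and Scheel \cite{SS} used them to locate the spectra of wave trains of large period, and our Part 2 is in the same spirit. The gradient of the exit time, which we use in \S\ref{sec:pert}, is the local timing response curve of \cite{WGCT} up to sign. To our knowledge, the uniform formula for the iPRC, the second critical phase and the resolution of the conjecture are new.

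\section{The smooth heteroclinic system}\label{sec:setup}

Let $F\in C^2(\R^n\times\R,\R^n)$ with $n\ge2$, and consider $\dot\xi=F(\xi,\mu)$. Suppose that at $\mu=0$ there are distinct equilibria $p_1,\dots,p_N$, $N\ge1$, and orbits $q_i$ from $p_{i-1}$ to $p_i$, with indices taken mod $N$. Let $\Gamma$ be their union. We assume that $\Gamma$ is attracting in the sense of \cite{SCT}:

\begin{itemize}
\item[(H1)] $J_i=DF(p_i,0)$ has a simple eigenvalue $\sigma_i>0$ and an invariant complement $E_i^s$ on which $\|e^{J_it}\|\le Ce^{-\nu_it}$ for $t\ge0$, with $\nu_i>0$. The ratios $\lambda_i=\nu_i/\sigma_i$ satisfy $\lambda_1\cdots\lambda_N>1$.
\end{itemize}
We take $-\nu_i$ to be the largest real part of a stable eigenvalue, decreasing $\nu_i$ slightly if a Jordan block requires it. We call $p_i$ \emph{real} if $-\nu_i$ is a simple eigenvalue and no other eigenvalue has the same real part.

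Place the time origin of $q_{i+1}$ close to $p_i$, and let $\Sigma_{i+1}$ be a small disc about $q_{i+1}(0)$ parallel to $E_i^s$. Other sections would change the crossing times by bounded amounts. Standard asymptotic integration \cite[Chs.~3, 13]{CL} gives the following data. There is an unstable eigenvector $r_i$ with
\[
q_{i+1}(t)=p_i+e^{\sigma_it}(r_i+o(1))\qquad(t\to-\infty).
\]
Let $\ell_i$ be the left eigenvector with $\ell_i\cdot r_i=1$. There is a unique solution $\psi_i$ of $\dot\psi=-DF(q_i,0)^\top\psi$ with $e^{\sigma_it}\psi_i(t)\to\ell_i$ as $t\to\infty$. It annihilates $\dot q_i$, and
\[
|q_i(t)-p_i|+|\psi_{i+1}(-t)|\le Ce^{-\nu_it}\qquad(t\ge0).
\]
At a real saddle the limits
\[
v_i=\lim_{t\to\infty}e^{\nu_it}(q_i(t)-p_i),\qquad v_i^*=\lim_{t\to\infty}e^{\nu_it}\psi_{i+1}(-t)
\]
exist. Each is zero or a right, respectively left, eigenvector for $-\nu_i$. In the plane both are nonzero. Define
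\[
A_i=v_i^*\cdot v_i,\qquad M_i=\int_{-\infty}^{\infty}\psi_i(t)\cdot\partial_\mu F(q_i(t),0)\,dt .
\]

The limit cycle will enter the neighborhood of $p_i$ at a distance of order $\mu^{\kappa_i}$ from the stable manifold, where
\[
\kappa_i=\min\{1,\ \lambda_{i-1},\ \lambda_{i-1}\lambda_{i-2},\ \dots\},\qquad\text{so that}\qquad \kappa_{i+1}=\min\{1,\lambda_i\kappa_i\}.
\]
By (H1) the minimum is attained and $\lambda_i\kappa_i>1$ for some $i$. We number the saddles so that $\lambda_N\kappa_N>1$. Our second hypothesis is an inflow condition.

\begin{itemize}
\item[(H2)] If $\lambda_i\kappa_i\ge1$, then $M_{i+1}>0$. If $\lambda_i\kappa_i\le1$, then $p_i$ is real and $A_i>0$.
\end{itemize}
Generically, (H2) is necessary for a periodic orbit to exist near $\Gamma$ for all small $\mu>0$ (Remark \ref{rem:necessary}). Define positive constants $c_i,\beta_i$ by
\begin{equation}\label{eq:cbeta}
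c_{i+1}=\begin{cases}M_{i+1},&\lambda_i\kappa_i>1,\\ M_{i+1}+A_ic_i^{\lambda_i},&\lambda_i\kappa_i=1,\\ A_ic_i^{\lambda_i},&\lambda_i\kappa_i<1,\end{cases}
\qquad
\beta_i=\begin{cases}\dfrac1{\sigma_i},&\lambda_i\kappa_i>1,\\[2ex] \dfrac1{\sigma_i}+\dfrac{\lambda_iA_ic_i^{\lambda_i}}{c_{i+1}}\,\beta_{i+1},&\lambda_i\kappa_i\le1 .\end{cases}
\end{equation}
Both recursions start from $i=N$. Put
\[
u_i=c_i\mu^{\kappa_i},\qquad b_i=\beta_i/u_i .
\]
In the simplest case, where every $\lambda_i>1$, (H2) says only that every $M_i>0$. Then $\kappa_i=1$, $u_i=M_i\mu$ and $b_i=1/(\sigma_iM_i\mu)$.

At a real saddle we also need three coefficients of the Hessian $D^2F=D_\xi^2F(p_i,0)$:
\[
K_i^s=\frac{\ell_i\cdot D^2F[v_i,v_i]}{\sigma_i+2\nu_i},\qquad
K_i^0=\frac{\ell_i\cdot D^2F[r_i,v_i]}{\nu_i},\qquad
K_i^u=\frac{v_i^*\cdot D^2F[r_i,r_i]}{\nu_i+2\sigma_i}.
\]
At any saddle, let $H_i$ be the Hessian at $p_i$ of the stable manifold for $\mu=0$, written as a graph over $E_i^s$. We call $p_i$ \emph{nondegenerate} if $H_i$ is a nondegenerate quadratic form and
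\begin{equation}\label{eq:noflip}
\liminf_{t\to\infty}e^{\nu_it}|q_i(t)-p_i|>0,\qquad \liminf_{t\to\infty}e^{\nu_it}|\psi_{i+1}(-t)|>0 .
\end{equation}
In the plane this means only that the stable manifold has nonzero curvature at $p_i$. Nondegeneracy holds on an open dense set of $C^r$ families possessing the cycle, for each $r\ge2$. Indeed, \eqref{eq:noflip} is the usual generic condition excluding orbit and inclination flips \cite{HS}, and a small smooth change of coordinates adds any small quadratic form to $H_i$.

Finally, define the response to stable perturbations during the passage near $p_i$, and two critical phases, by
\[
Z_s=\max_{\eta\in E_i^s,\ |\eta|=1}|Z\cdot\eta|,\qquad
\varphi_i^-=\frac1{1+\lambda_i},\qquad \varphi_i^+=1-\frac{\kappa_{i+1}}{\lambda_i\kappa_i}.
\]
When every $\lambda_j>1$, we have $\varphi_i^+=1-1/\lambda_i$.

\begin{thm}\label{thm:main}
Assume (H1) and (H2), and let $\mu\to0^+$.
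\begin{enumerate}
\item A fixed neighborhood of $\Gamma$ contains exactly one periodic orbit. It is exponentially stable and meets each $\Sigma_i$ once. Its transit time from $\Sigma_i$ to $\Sigma_{i+1}$ is $\tau_i=\sigma_i^{-1}\log(1/u_i)+o(1)$, and its period is $T=\sum_i\tau_i$.

\item Measure $t$ from the crossing of $\Sigma_i$. Uniformly for $0\le t\le\tau_i$,
\begin{equation}\label{eq:main}
TZ(t)=b_i\psi_i(t)+b_{i+1}\psi_{i+1}(t-\tau_i)+o\bigl(b_ie^{-\sigma_it}+b_{i+1}e^{-\nu_i(\tau_i-t)}\bigr).
\end{equation}

\item Let $t=\varphi\tau_i$ with $\varphi\in(0,1)$ fixed. If $p_i$ is real, then
\begin{align}
TZ\cdot v_i&=\beta_i(K_i^s+o(1))\,u_i^{(1+\lambda_i)\varphi-1}+\beta_iK_i^0+o(1)+b_{i+1}(A_i+o(1))\,u_i^{\lambda_i(1-\varphi)},\label{eq:stable}\\
TZ\cdot r_i&=\beta_i(1+o(1))\,u_i^{\varphi-1}-b_{i+1}(K_i^u+o(1))\,u_i^{(1+\lambda_i)(1-\varphi)}.\label{eq:unstable}
\end{align}

\item At any saddle, $Z_s\to0$ for $\varphi\in[\varphi_i^-,\varphi_i^+]$. If $p_i$ is nondegenerate, then $Z_s\to\infty$ at every other $\varphi\in(0,1)$, with at most one exception, which can occur only when the interval is empty. The interval is nonempty if and only if $\kappa_i\lambda_i^2\ge1+\lambda_i$. For $\kappa_i=1$ this condition is $\lambda_i\ge(1+\sqrt5)/2$.
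\end{enumerate}
\end{thm}

Say that the \emph{iris law holds at $p_i$} if $Z_s\to0$ for $0<\varphi\le\varphi_i^+$ and $Z_s\to\infty$ for $\varphi_i^+<\varphi<1$. When every $\lambda_j>1$, Part 4 shows that it fails at each nondegenerate saddle.

\begin{thm}\label{thm:iris}
Assume (H1), (H2), $\varphi_i^+>0$ and the second condition in \eqref{eq:noflip}.
\begin{enumerate}
\item The iris law holds at $p_i$ if the local stable manifold for $\mu=0$ is contained in $p_i+E_i^s$.
\item For $n=2$, it holds if and only if $q_i$ has contact of infinite order with its tangent line at $p_i$. For analytic $F$, this means that $q_i$ is straight near $p_i$.
\item It always holds if $E_i^s$ is replaced, in the definition of $Z_s$, by the hyperplane of displacements that leave the arrival time at $\Sigma_{i+1}$ unchanged to first order. For fixed $\varphi\in(0,1)$ this hyperplane converges to $E_i^s$.
\end{enumerate}
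\end{thm}

For a $C^1$ family, $\psi_j$ is defined up to a positive factor as the bounded adjoint solution that points, near $p_j$, to the side on which $q_{j+1}$ leaves. The sign of $M_j$ therefore still makes sense.

\begin{thm}\label{thm:C1}
Let $F$ be a $C^1$ family satisfying (H1), with all $\lambda_j>1$ and all $M_j>0$. Let $\mathcal X$ be the set of families in a small $C^1$ neighborhood of $F$ whose $N$ connections persist at $\mu=0$. For every family in a residual subset of $\mathcal X$ and every $i$, there are $\mu_k\to0^+$ and exponentially stable limit cycles, converging to the heteroclinic cycle, along which $Z_s\to\infty$ at every $\varphi\in(0,1-1/\lambda_i]$.
\end{thm}

Lemmas \ref{lem:passage} and \ref{lem:cycle} in \S\ref{sec:cycles} construct the limit cycle. Lemmas \ref{lem:green}, \ref{lem:initial} and \ref{lem:subsequent} in \S\ref{sec:pert} split the phase response into the change in the current passage time and the change in all later ones, which leads to \eqref{eq:main}. In \S\ref{sec:asympt} we resolve the response along the eigendirections. Theorems \ref{thm:iris} and \ref{thm:C1} are proved in \S\ref{sec:law}, and \S\ref{sec:examples} treats two explicit systems.

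\section{Limit cycles in the smooth system}\label{sec:cycles}

\subsection{Dynamics near a saddle}

Fix $i$ and drop it from the notation. Write $q^+=q_i$ and $q^-=q_{i+1}$, and likewise $\psi^+=\psi_i$ and $\psi^-=\psi_{i+1}$. Near $p$, put $\xi=p+x+yr$ with $x\in E^s$. The local stable and unstable manifolds for parameter $\mu$ are graphs $y=h^s(x,\mu)$ and $x=h^u(y,\mu)$. These functions are $C^2$ in all variables, and $h^s,D_xh^s,h^u,\partial_yh^u$ vanish at $(0,0)$. Set
\[
X=x-h^u(y,\mu),\qquad Y=y-h^s(x,\mu).
\]
Since $\nabla Y$ does not depend on $y$ and $DX$ does not depend on $x$, invariance of the two manifolds gives
\begin{equation}\label{eq:XY}
\dot Y=a(\xi,\mu)Y,\qquad \dot X=B(\xi,\mu)X,
\end{equation}
where
\[
a=\int_0^1\nabla Y(\xi)\cdot DF(\xi-sYr,\mu)\,r\,ds,\qquad B=\int_0^1DX(\xi)\,DF(\xi-sX,\mu)\big|_{E^s}\,ds .
\]
Both coefficients are $C^1$. At $(p,0)$ we have $a=\sigma$, $B=J|_{E^s}$, and $\nabla a\cdot\eta=\ell\cdot D^2F[r,\eta]$ for $\eta\in E^s$. Taking the gradient of $\nabla Y\cdot F=aY$ shows that along any orbit
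\begin{equation}\label{eq:gradY}
\frac{d}{dt}\nabla Y+DF^\top\nabla Y=a\nabla Y+Y\nabla a .
\end{equation}

We work in a box of small size $\delta$ about $p$ that contains $q^-((-\infty,0])$ and $\Sigma_{i+1}$. In it $X$ contracts and $Y$ expands exponentially. Choose $L$ so that $q^+([L,\infty))$ lies in the box. By \eqref{eq:gradY}, for $t\ge L$,
\[
\psi^+(t)=m(t)\nabla Y(q^+(t),0),\qquad \dot m=-a(q^+,0)\,m,\qquad m(t)=e^{-\sigma t}(1+o(1)).
\]
With $\phi_\mu^t$ denoting the flow, define near $q^+(0)$ the signed distance from the stable manifold,
\[
U=U_i(\xi,\mu)=m(L)\,Y(\phi_\mu^L(\xi),\mu).
\]
Its gradient at $(q^+(0),0)$ is $\psi^+(0)$. Let $\xi_i^u(\mu)$ be the point near $q_i(0)$ where the unstable manifold of the previous saddle meets $\Sigma_i$. Melnikov's formula reads
\begin{equation}\label{eq:melnikov}
U_i(\xi_i^u(\mu),\mu)=M_i\mu+o(\mu).
\end{equation}
To obtain it, take orbits in the unstable and stable manifolds that reduce to $q_i$ at $\mu=0$, and integrate $\frac{d}{dt}(\psi_i\cdot\partial_\mu\xi)=\psi_i\cdot\partial_\mu F$ over $t\le0$ and $t\ge0$ respectively.

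An orbit starting on $\Sigma_i$ with $U>0$ follows $q^+$ and then $q^-$, and reaches $\Sigma_{i+1}$ at some time $\tau$. We call such a segment $\xi(t)$, $0\le t\le\tau$, a \emph{passage}, and write $\Pi(\xi(0))=\xi(\tau)$. Because $y$ is constant on $\Sigma_{i+1}$,
\[
\Pi(\xi(0))-\xi^u_{i+1}(\mu)=X(\tau).
\]
By \eqref{eq:XY}, for some $\epsilon>0$ and a constant $C$ independent of $\delta$,
\begin{equation}\label{eq:apriori}
|\xi(t)-p|\le C\bigl(\delta e^{-\epsilon(t-L)}+\delta e^{-\epsilon(\tau-t)}+\mu\bigr),\qquad L\le t\le\tau .
\end{equation}

A sequence of passages is \emph{regular} if $\mu\to0$, $\xi(0)\to q^+(0)$ and $\mu\log U\to0$. Limits will be taken along arbitrary regular sequences, so the resulting estimates are uniform.

\begin{lem}\label{lem:passage}
Every passage satisfies $|X(\tau)|\le CU^{\lambda-C\mu}$. Along a regular sequence the following hold.
\begin{enumerate}
\item $Ue^{\sigma\tau}\to1$, and $|X(t)|\le Ce^{-\nu t}$ on $[L,\tau]$. If $t\to\infty$ and $\tau-t\to\infty$, then
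\[
Y(t)=e^{-\sigma(\tau-t)}(1+o(1)),\qquad X(t)=q^+(t)-p+o(e^{-\nu t}).
\]
\item At the exit point,
\[
U_{i+1}=(M_{i+1}+o(1))\mu+\psi^-(-\tau/2)\cdot\bigl(q^+(\tau/2)-p\bigr)+o(U^\lambda).
\]
The middle term is $O(U^\lambda)$, and equals $(A+o(1))U^\lambda$ at a real saddle.
\item $\|D\Pi\|\le CU^{\lambda-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:apriori}, the integrals of $|a-\sigma|$ and $\|B-J|_{E^s}\|$ over $[L,t]$ are at most $C+C\mu t$. Gronwall's inequality gives $|X(t)|\le Ce^{-(\nu-C\mu)t}$. Since $Y(L)\asymp U$ and $Y(\tau)\asymp1$, we also have $|\sigma\tau+\log U|\le C+C\mu\tau$. The first claim follows.

Along a regular sequence we therefore have $\tau\to\infty$, $\mu\tau\to0$ and $\xi(\tau)\to q^-(0)$. Thus $\xi(t)\to q^+(t)$ and $\xi(\tau+t)\to q^-(t)$ locally uniformly. Together with \eqref{eq:apriori}, this shows that for any $C^1$ function $g$
\begin{equation}\label{eq:L1}
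\begin{aligned}
\int_L^t|g(\xi(s),\mu)-g(q^+(s),0)|\,ds&\to0&&\text{if }\tau-t\to\infty,\\
\int_t^\tau|g(\xi(s),\mu)-g(q^-(s-\tau),0)|\,ds&\to0&&\text{if }t\to\infty .
\end{aligned}
\end{equation}

Let $t\to\infty$ and $\tau-t\to\infty$, and take $g=a$. Integrating $\dot Y=aY$ forward from $L$ gives
\[
Y(t)=(1+o(1))\,U/m(t)=(1+o(1))\,Ue^{\sigma t}.
\]
Integrating backward from $\tau$ gives
\[
Y(t)=(1+o(1))\,Y(q^-(t-\tau),0)=(1+o(1))\,e^{-\sigma(\tau-t)}.
\]
Hence $Ue^{\sigma\tau}\to1$. The evolution operator of $\dot X=BX$ is bounded by $Ce^{-\nu(t-s)}$. Variation of constants and \eqref{eq:L1} with $g=B$ give $X(t)=X(q^+(t),0)+o(e^{-\nu t})$. Since $X(q^+(t),0)=q^+(t)-p+O(e^{-2\nu t})$, Part 1 follows.

Let $\Delta$ solve the variational equation along $q^-$. Then $DX\,\Delta$ solves $\dot X=B(q^-,0)X$, and it differs from $\Delta$ by a multiple of $\dot q^-$, which $\psi^-$ annihilates. So $\psi^-|_{E^s}$ solves the adjoint of that equation, and along the passage
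\[
\Bigl|\frac{d}{dt}\bigl(\psi^-(t-\tau)\cdot X(t)\bigr)\Bigr|\le Ce^{-\nu\tau}\,\|B(\xi(t),\mu)-B(q^-(t-\tau),0)\| .
\]
Integrating over $[\tau/2,\tau]$ and using \eqref{eq:L1} and Part 1, we get
\[
\psi^-(0)\cdot X(\tau)=\psi^-(-\tau/2)\cdot(q^+(\tau/2)-p)+o(U^\lambda).
\]
Now $U_{i+1}$ at the exit point equals $U_{i+1}(\xi^u_{i+1}(\mu),\mu)+(\psi^-(0)+o(1))\cdot X(\tau)$. With \eqref{eq:melnikov}, this proves Part 2.

Finally, let $\Delta$ solve the variational equation along the passage, with $|\Delta(0)|=1$. Gronwall's inequality gives $|\Delta(t)|\le Ce^{\sigma t}$. The variation $X_1=DX\,\Delta$ satisfies $\dot X_1=BX_1+(DB\,\Delta)X$, so $|X_1(\tau)|\le Ce^{(\sigma-\nu)\tau}$. The variation of $\tau$ is $O(e^{\sigma\tau})$, and $|\dot X(\tau)|\le Ce^{-\nu\tau}$. This proves Part 3.
\end{proof}

\subsection{Dynamics across saddles}

\begin{lem}\label{lem:cycle}
For small $\mu>0$, a fixed neighborhood of $\Gamma$ contains exactly one periodic orbit. It is exponentially stable, depends continuously on $\mu$, and meets each $\Sigma_i$ once, at a point where $U_i=(1+o(1))u_i$.
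\end{lem}

\begin{proof}
Fix $\varsigma$ with $1<\varsigma<\lambda_N\kappa_N$. Let $\mathcal B_\mu$ be the closed ball in $\Sigma_1$ with center $\xi_1^u(\mu)$ and radius $\mu^\varsigma$. On this ball $U_1=(1+o(1))u_1$, by \eqref{eq:melnikov}. Lemma \ref{lem:passage}, (H2) and \eqref{eq:cbeta} show inductively that the successive passages are regular, with $U_i=(1+o(1))u_i$. After $N$ passages the orbit lands within $C\mu^{\lambda_N\kappa_N}$ of the center. Hence the return map sends $\mathcal B_\mu$ into itself. Its derivative has norm at most
\[
C\prod_iu_i^{\lambda_i-1}=O\bigl(\mu^{\sum_i(\lambda_i\kappa_i-\kappa_{i+1})}\bigr).
\]
This tends to zero, since every term of the sum is nonnegative and the last is positive. So $\mathcal B_\mu$ contains a unique periodic point, which is an exponentially stable fixed point. It depends continuously on $\mu$ by the implicit function theorem.

Now take any periodic orbit in a small neighborhood of $\Gamma$. It crosses the sections in cyclic order, always with $U_i>0$. Otherwise it would converge to a saddle or leave along the branch of the unstable manifold that is not in $\Gamma$. Fix a small $\epsilon>0$. If the neighborhood and $\mu$ are small, the first claim of Lemma \ref{lem:passage} and \eqref{eq:melnikov} give
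\[
U_{i+1}\le\max\{\mu^{1-\epsilon},\,U_i^{\lambda_i-\epsilon}\}.
\]
Iterate this inequality backward along the periodic orbit. Since $\prod_i(\lambda_i-\epsilon)>1$, we obtain $U_i\le\mu^{\kappa_i-O(\epsilon)}$. Thus $|X(\tau)|\le\mu^\varsigma$ on each passage near $p_N$, and the orbit meets $\mathcal B_\mu$.
\end{proof}

\begin{rem}
Since $U_ie^{\sigma_i\tau_i}\to1$, Lemma \ref{lem:cycle} proves Part 1 of Theorem \ref{thm:main}.
\end{rem}

\begin{rem}\label{rem:necessary}
Assume (H1) and the following generic conditions: all $M_i\neq0$, no $\lambda_i\kappa_i$ equals $1$, and each saddle satisfies \eqref{eq:noflip} and is real or has one simple leading complex pair. If there is a periodic orbit near $\Gamma$ for all small $\mu>0$, then (H2) holds.

Indeed, the last paragraph of the proof uses only (H1), so the orbit meets $\mathcal B_\mu$, and $M_1>0$. The induction can then be continued up to the first index at which (H2) fails. If $M_{i+1}$ or $A_i$ has the wrong sign there, then $U_{i+1}<0$. If $p_i$ is a saddle-focus with $\lambda_i\kappa_i<1$, the middle term in Lemma \ref{lem:passage}(2) is $U_i^{\lambda_i}(R\cos(\Omega\tau_i+\vartheta)+o(1))$, with $R,\Omega\ne0$ and $\tau_i=\sigma_i^{-1}\log(1/u_i)+o(1)$. Then $U_{i+1}<0$ along a sequence $\mu\to0^+$. Either case is a contradiction.
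\end{rem}

\section{Effects of a small perturbation}\label{sec:pert}

We continue to work along a regular sequence of passages, and write $J_\xi(t)=DF(\xi(t),\mu)$. Let
\[
G(t,s)=\begin{cases}e^{-\sigma(t-s)},&s\le t,\\ e^{-\nu(s-t)},&s\ge t.\end{cases}
\]

\begin{lem}\label{lem:green}
Let $L\le t_0<\tau$. The equation $\dot w+J_\xi^\top w=f$ has exactly one solution on $[t_0,\tau]$ with prescribed values of $w(t_0)\cdot r$ and $w(\tau)|_{E^s}$. It satisfies
\[
|w(t)|\le C\Bigl(G(t,t_0)\,|w(t_0)\cdot r|+G(t,\tau)\,\bigl\|w(\tau)|_{E^s}\bigr\|+\int_{t_0}^\tau G(t,s)|f(s)|\,ds\Bigr).
\]
\end{lem}

\begin{proof}
Let $W(t)$ be the expression in parentheses plus an arbitrary positive constant. Since $G\le1$ and $G(t,s)G(s,s')\le G(t,s')$, we have $G(t,s)W(s)\le W(t)$. Apply variation of constants with respect to $J$, integrating the component along $\ell$ forward from $t_0$ and the other component backward from $\tau$. This gives
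\[
|w(t)|\le CW(t)+C_0\int_{t_0}^\tau G(t,s)\,\|J_\xi(s)-J\|\,|w(s)|\,ds,
\]
where $C_0$ depends only on $J$. By \eqref{eq:apriori}, we have $C_0\int_L^\tau\|J_\xi-J\|\le\frac12$ when $\delta$ and $\mu\tau$ are small. Hence $\sup|w|/W\le2C$. The estimate implies uniqueness, and existence follows because there are $n$ linear boundary conditions.
\end{proof}

\subsection{Effects on the current passage}

Let $\zeta(t)$ be minus the gradient, at $\xi(t)$, of the time needed to reach $\Sigma_{i+1}$. It is the adjoint solution that vanishes on $E^s$ at time $\tau$ and satisfies $\zeta\cdot F=1$. The next lemma identifies it, up to a bounded term, with the gradient of $\sigma^{-1}\log Y$.

\begin{lem}\label{lem:initial}
There are a scalar $\rho\to\sigma$ and a uniformly bounded function $\chi$ such that
\begin{equation}\label{eq:zeta}
\rho\,\zeta(t)=\frac{\nabla Y}{Y}(\xi(t),\mu)-\chi(t),\qquad L\le t\le\tau .
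\end{equation}
If $t\to\infty$ and $\tau-t\to\infty$, then $\chi(t)\cdot\eta\to\ell\cdot D^2F[r,J^{-1}\eta]$ for $\eta\in E^s$. Moreover, $\zeta(0)=(\sigma U)^{-1}(\psi^+(0)+o(1))$.
\end{lem}

\begin{proof}
By \eqref{eq:XY} and \eqref{eq:gradY}, the covector $w=\nabla Y/Y$ solves $\dot w+J_\xi^\top w=\nabla a$. Let $\chi$ be the solution of the same equation with $\chi(L)\cdot r=0$ and $\chi(\tau)=w(\tau)$ on $E^s$. It is bounded by Lemma \ref{lem:green}, because $Y(\tau)\asymp1$.

The difference $w-\chi$ solves the adjoint equation and vanishes on $E^s$ at time $\tau$. It therefore equals $\rho\zeta$, with $\rho=(w-\chi)\cdot F=a-\chi\cdot F$. Evaluating at $\tau/2$, where $\xi\to p$, gives $\rho\to\sigma$.

If $t\to\infty$ and $\tau-t\to\infty$, every limit of the translates $\chi(t+\cdot)$ is a bounded solution on $\R$ of $\dot\chi+J^\top\chi=\nabla a(p,0)$. As $J$ is hyperbolic, the only such solution is the constant $J^{-\top}\nabla a(p,0)$. This gives the stated limit.

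Finally, $Y(L)=U/m(L)$, so \eqref{eq:zeta} gives $\zeta(L)=(\sigma U)^{-1}(\psi^+(L)+o(1))$. Continuous dependence carries this back to $t=0$.
\end{proof}

\subsection{Effects on later passages}

Let $z$ be any adjoint solution along the passage. Let $\omega$ be the adjoint solution with $\omega(L)\cdot r=0$ and $\omega(\tau)=z(\tau)$ on $E^s$. Then $z-\omega$ is a multiple of $\zeta$:
\begin{equation}\label{eq:split}
z=k\zeta+\omega,\qquad k=z\cdot F-\omega\cdot F .
\end{equation}

\begin{lem}\label{lem:subsequent}
\begin{enumerate}
\item On $[0,\tau]$ we have $|\omega(t)|\le C|z(\tau)|e^{-\nu(\tau-t)}$. Also $k=z\cdot F+O(|z(\tau)|U^\lambda)$.
\item Suppose $z(\tau)=b'(\psi^-(0)+o(1))$ with $b'>0$. Whenever $t\to\infty$,
\[
\omega(t)=b'\bigl(\psi^-(t-\tau)+o(e^{-\nu(\tau-t)})\bigr).
\]
At a real saddle, $k=z\cdot F+\nu(A+o(1))\,b'U^\lambda$.
\item On $[L,\tau]$ we have $\omega\cdot r=-\omega\cdot\partial_yh^u(y,\mu)+O(|z(\tau)|U^\lambda)$.
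\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from Lemma \ref{lem:green}, on evaluating the constant $\omega\cdot F$ at time $L$.

For Part 2, apply Lemma \ref{lem:green} on $[t/2,\tau]$ to $w(s)=\omega(s)/b'-\psi^-(s-\tau)$. The forcing is at most
\[
C\,\|J_\xi(s)-DF(q^-(s-\tau),0)\|\,e^{-\nu(\tau-s)},
\]
so by \eqref{eq:L1} it contributes $o(e^{-\nu(\tau-t)})$. So does the boundary value at $\tau$. By Part 1, the boundary value at $t/2$ contributes at most $Ce^{-\nu(\tau-t)}e^{-(\sigma+\nu)t/2}$. This proves the formula for $\omega$.

At a real saddle, let $t\to\infty$ so slowly that $\tau-t\to\infty$ and
\[
F(\xi(t),\mu)=\dot q^+(t)+o(e^{-\nu t})=-\nu e^{-\nu t}(v+o(1)).
\]
Since $\omega(t)=b'e^{-\nu(\tau-t)}(v^*+o(1))$, we find $\omega\cdot F=-\nu(A+o(1))b'U^\lambda$.

For Part 3, put $\hat r(y)=r+\partial_yh^u(y,\mu)$. On the unstable manifold $F=g(y)\hat r(y)$ for a scalar function $g$, and $g'\ge\sigma/2$ in the box. Differentiating in $y$ gives $DF\,\hat r=g'\hat r+g\hat r'$ there. The point $\xi(t)$ differs by $X$ from the point of that manifold with the same $y$, so $\dot y=g(y)+O(|X|)$ and
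\[
\frac{d}{dt}(\omega\cdot\hat r)=-g'(y)\,\omega\cdot\hat r+O(|\omega||X|).
\]
Both $|\omega||X|$ and $|\omega(L)|$ are $O(|z(\tau)|U^\lambda)$. Hence the same is true of $\omega\cdot\hat r$.
\end{proof}

\subsection{The infinitesimal phase response curve}

Now let $z=TZ$ be the periodic solution of \eqref{eq:adj}. Write $z_i$ for its value on $\Sigma_i$, and $k_i$ for the coefficient in \eqref{eq:split} on the $i$th passage. Lemmas \ref{lem:cycle}, \ref{lem:initial} and \ref{lem:subsequent} give
\begin{equation}\label{eq:zi}
z_i=\frac{k_i}{\sigma_iu_i}(\psi_i(0)+o(1))+O(|z_{i+1}|u_i^{\lambda_i}),\qquad k_i=1+O(|z_{i+1}|u_i^{\lambda_i}).
\end{equation}
The numbers $n_i=u_i|z_i|$ therefore satisfy
\[
n_i\le C\bigl(1+n_{i+1}u_i^{\lambda_i}/u_{i+1}\bigr).
\]
The ratio $u_i^{\lambda_i}/u_{i+1}$ is bounded for every $i$. It tends to zero when $\lambda_i\kappa_i>1$, and in particular for $i=N$. Going once around the cycle gives $n_1\le C+o(1)n_1$, so all the $n_i$ are bounded. Hence the $O$ terms in \eqref{eq:zi} are bounded, and they tend to zero when $\lambda_i\kappa_i>1$.

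We claim that
\begin{equation}\label{eq:peak}
k_i\to\sigma_i\beta_i,\qquad z_i=b_i(\psi_i(0)+o(1)).
\end{equation}
By \eqref{eq:zi}, the first statement implies the second. If $\lambda_i\kappa_i>1$, then $k_i\to1=\sigma_i\beta_i$. If $\lambda_i\kappa_i\le1$ and the claim holds for $i+1$, then Lemma \ref{lem:subsequent}(2) gives
\[
k_i\to1+\nu_iA_i\beta_{i+1}c_i^{\lambda_i}/c_{i+1}=\sigma_i\beta_i .
\]
Backward induction from $i=N$ proves \eqref{eq:peak}.

It suffices to check \eqref{eq:main} along subsequences of three kinds.
\begin{itemize}
\item If $t$ is bounded, it follows from \eqref{eq:peak} and continuous dependence, because $b_{i+1}e^{-\nu_i\tau_i}=O(1)=o(b_i)$.
\item If $\tau_i-t$ is bounded, it follows in the same way, because $b_ie^{-\sigma_i\tau_i}=O(1)=o(b_{i+1})$.
\item If both tend to infinity, Lemmas \ref{lem:passage} and \ref{lem:initial} give
\[
k_i\zeta=b_ie^{-\sigma_it}(\ell_i+o(1))=b_i\bigl(\psi_i(t)+o(e^{-\sigma_it})\bigr),
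\]
and Lemma \ref{lem:subsequent}(2) gives the other term.
\end{itemize}

\begin{rem}
This proves Part 2 of Theorem \ref{thm:main}.
\end{rem}

\section{Phase resetting along the eigendirections as $\mu\to0$}\label{sec:asympt}

The error in \eqref{eq:main} is small compared with the vector $Z$, but it can exceed individual components. We therefore return to \eqref{eq:split}. Drop the index $i$, write $b'=b_{i+1}$, and fix $t=\varphi\tau$ with $0<\varphi<1$. Then
\[
Y=(1+o(1))u^{1-\varphi},\qquad e^{-\nu t}=(1+o(1))u^{\lambda\varphi}.
\]
Since $\kappa_i\le1$ and $\kappa_{i+1}\le\min\{1,\lambda_i\kappa_i\}$, we also have
\begin{equation}\label{eq:small}
\mu=o(Y),\qquad \mu b'=O(1),\qquad b'u^\lambda=O(1).
\end{equation}
The definitions of $X$ and $Y$ give
\begin{equation}\label{eq:xy}
x=X+O(Y^2+|X|^4+\mu)=q^+(t)-p+o(e^{-\nu t})+o(Y),\qquad y=Y+O(Y^2+|X|^2+\mu).
\end{equation}

First consider $\eta\in E^s$. Here $\nabla Y\cdot\eta=-D_xh^s(x,0)\eta+O(\mu)$. Combining \eqref{eq:zeta}, \eqref{eq:split}, \eqref{eq:peak} and \eqref{eq:small}, we obtain, uniformly for $|\eta|=1$,
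\begin{equation}\label{eq:key}
z\cdot\eta=-(\beta+o(1))\frac{D_xh^s(x,0)\eta}{Y}-\beta\,\ell\cdot D^2F[r,J^{-1}\eta]+\omega\cdot\eta+o(1).
\end{equation}
By \eqref{eq:xy},
\begin{equation}\label{eq:curv}
D_xh^s(x,0)=H[x^+(t),\cdot\,]+o(u^{\lambda\varphi})+o(Y),
\end{equation}
where $x^+(t)$ is the component of $q^+(t)-p$ in $E^s$.

At a real saddle $x^+(t)=u^{\lambda\varphi}(v+o(1))$. The quadratic terms in the invariance equation for $h^s$ give
\[
(\sigma+2\nu)H[v,v]=-\ell\cdot D^2F[v,v],
\]
so $H[v,v]=-K^s$. Also $J^{-1}v=-v/\nu$, and $\omega\cdot v=b'(A+o(1))u^{\lambda(1-\varphi)}$ by Lemma \ref{lem:subsequent}(2). Substituting in \eqref{eq:key} proves \eqref{eq:stable}.

Next consider the unstable direction. Since $\nabla Y\cdot r=1$, Lemma \ref{lem:subsequent}(3) and \eqref{eq:small} give
\begin{equation}\label{eq:keyu}
z\cdot r=(\beta+o(1))u^{\varphi-1}-\omega\cdot\partial_yh^u(y,0).
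\end{equation}
Here we have absorbed bounded terms into the first summand. We have $\partial_yh^u(y,0)=(\partial_y^2h^u(0,0)+o(1))\,y$. By \eqref{eq:xy}, replacing $y$ by $Y(1+o(1))$ costs $O(|\omega|(|X|^2+\mu))=O(1)$. At a real saddle, the invariance equation for $h^u$ gives $v^*\cdot\partial_y^2h^u(0,0)=K^u$. This proves \eqref{eq:unstable}.

Finally, let the saddle be arbitrary. As linear forms on $E^s$, the first and third terms of \eqref{eq:key} are $O(\mu^{E_1})+o(1)$ and $O(\mu^{E_2})$, where
\[
E_1=\kappa_i\bigl((1+\lambda_i)\varphi-1\bigr),\qquad E_2=\kappa_i\lambda_i(1-\varphi)-\kappa_{i+1}.
\]
The exponent $E_1$ increases through zero at $\varphi_i^-$, and $E_2$ decreases through zero at $\varphi_i^+$. On $[\varphi_i^-,\varphi_i^+]$ the form $z|_{E^s}$ is therefore bounded. Since $T\asymp\log(1/\mu)$, it follows that $Z_s\to0$ there.

If the saddle is nondegenerate, both orders are exact. For the first term this follows from \eqref{eq:curv} and \eqref{eq:noflip}. For the third it follows from Lemma \ref{lem:subsequent}(2) and \eqref{eq:noflip}: the covector $\psi^-$ annihilates $\dot q^-$, whose direction tends to $r$, so its restriction to $E^s$ has norm comparable to $|\psi^-|$. Outside the interval, the smaller exponent is negative. Hence $Z_s$ diverges there unless $E_1=E_2<0$. This happens at no more than one phase, and only if $\varphi_i^+<\varphi_i^-$.

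The inequality $\varphi_i^-\le\varphi_i^+$ reads $\kappa_{i+1}(1+\lambda_i)\le\kappa_i\lambda_i^2$. Since $\kappa_{i+1}=\min\{1,\lambda_i\kappa_i\}$, it is equivalent to $1+\lambda_i\le\kappa_i\lambda_i^2$.

\begin{rem}
This proves Parts 3 and 4 of Theorem \ref{thm:main}.
\end{rem}

\section{The range of the iris law}\label{sec:law}

\subsection{Flat manifolds and curved directions}

\begin{proof}[Proof of Theorem \ref{thm:iris}]
As in \S\ref{sec:asympt}, the hypothesis on $\psi^-$ shows that the restriction of $\omega$ to $E^s$, or to any hyperplane converging to $E^s$, has exact order $\mu^{E_2}$. The iris law therefore holds whenever the first term of \eqref{eq:key} is bounded for each $\varphi$. In Part 1 that term vanishes.

The hyperplane in Part 3 is $\ker\zeta(t)$. It converges to $\ker\ell=E^s$ by \eqref{eq:zeta}, and on it $z=\omega$ exactly.

For Part 2, let $S(s)=\frac{d}{ds}h^s(sv,0)$. Contact of infinite order means that $S(s)=O(s^m)$ as $s\to0^+$, for every $m$. In that case \eqref{eq:xy} and the Lipschitz continuity of $S$ give $D_xh^s(x,0)=O(u^{m\lambda\varphi})+o(Y)$ for every $m$. So the first term of \eqref{eq:key} tends to zero.

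Otherwise there are $m\ge1$ and $s_j\to0^+$ with $|S(s_j)|\ge s_j^m$. Fix $0<\varphi<\min\{\varphi^+,1/(1+m\lambda)\}$. Then $Y=o(u^{\lambda\varphi})$, so $x=s(\mu)v$ with $s(\mu)=(1+o(1))u^{\lambda\varphi}$. By continuity, $s(\mu_j)=s_j$ for some $\mu_j\to0^+$. Along this sequence the first term of \eqref{eq:key} is at least a constant times $u^{(1+m\lambda)\varphi-1}$, and the others are bounded. Thus $Z_s$ is unbounded at a phase below $\varphi^+$.
\end{proof}

\subsection{Families of class $C^1$}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
We use the $C^1$ norm in $(\xi,\mu)$ on a compact neighborhood of $\Gamma\times\{0\}$, and keep the sections fixed. Each connection persists exactly when a splitting distance vanishes, and this distance depends continuously on the family. So $\mathcal X$ is a Baire space. All its members have $\lambda_j>1$ and $M_j>0$.

Smooth families are dense in $\mathcal X$. To see this, choose smooth fields $V_j$ with $\int\psi_j\cdot V_j(q_j)\,dt>0$, each supported near a point of $q_j$ and away from the other connections. For small $\epsilon$, adding $\pm\epsilon V_j$ gives the $j$th splitting opposite signs. The same is true after a sufficiently close smooth approximation. By the intermediate value theorem, adding some $\sum_j\epsilon_jV_j$ with $|\epsilon_j|\le\epsilon$ to that approximation restores all the connections.

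Fix $i$. For large $k$, let $\mathcal O_k\subset\mathcal X$ consist of the families that have, for some $\mu\in(0,1/k)$, an exponentially stable limit cycle with the following properties. It meets each section once, lies within Hausdorff distance less than $1/k$ of the heteroclinic cycle, and has $Z_s>k$ for all $\varphi\in[1/k,1-1/\lambda_i]$. Such a limit cycle and its iPRC depend continuously on the family, as do $E_i^s$ and $\lambda_i$. So $\mathcal O_k$ is open, and it suffices to prove that it is dense.

Take a smooth family $\hat F\in\mathcal X$, and let $p(\mu)$ be its $i$th saddle. Choose a unit vector $\eta\in E^s$ and a linear map $R$ with $R\eta=r$ and $R^2=0$. Let $\Theta$ be a smooth cutoff of small support, equal to $1$ near the origin. For $0<\varrho<1$ put
\[
g_\varrho(\xi)=\Theta(\xi)\bigl(1-\Theta(\xi/\varrho)\bigr)R\xi,\qquad \Phi_\mu(\xi)=\xi+\epsilon g_\varrho(\xi-p(\mu)).
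\]
Let $\tilde F(\cdot,\mu)$ be the image of $\hat F(\cdot,\mu)$ under $\Phi_\mu$, so that
\[
\tilde F(\Phi_\mu(\xi),\mu)=\hat F(\xi,\mu)+\epsilon\,Dg_\varrho(\xi-p(\mu))\,\hat F(\xi,\mu).
\]
Uniformly in $\varrho$, we have $|Dg_\varrho|\le C$ and $|D^2g_\varrho(\xi)|\le C/|\xi|$. Since $|\hat F(\xi,\mu)|\le C|\xi-p(\mu)|$, it follows that $\tilde F\to\hat F$ in $C^1$ as $\epsilon\to0$, uniformly in $\varrho$. The family $\tilde F$ belongs to $\mathcal X$. It agrees with $\hat F$ near the saddle, so it has the same $E^s$ and $\lambda$.

Fix a small $\epsilon>0$ and apply \eqref{eq:main} to $\hat F$. The choice of sections shifts times only by bounded amounts. Because $1-1/\lambda<\lambda/(1+\lambda)$, we have
\[
TZ=be^{-\sigma t}(\ell+o(1))
\]
uniformly for $\varphi\in[1/k,1-1/\lambda]$. Hence $|Z\cdot(\eta-\epsilon r)|\to\infty$ uniformly on this interval, while the corresponding arc of the limit cycle converges to $p(0)$.

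Fix $\mu<1/k$ so small that this response exceeds $k$, that the arc lies in the interior of $\{\Theta(\xi-p(\mu))=1\}$, and that the limit cycle is sufficiently close to the heteroclinic cycle. The last requirement can be met independently of $\varrho$, because $\Phi_\mu(\xi)$ is uniformly Lipschitz in $(\xi,\mu)$. Then choose $\varrho$ so small that the support of $\Theta((\xi-p(\mu))/\varrho)$ misses the limit cycle. On the arc, $D\Phi_\mu=I+\epsilon R$. The iPRC of the image cycle is $\tilde Z=D\Phi_\mu^{-\top}Z$, so
\[
|\tilde Z\cdot\eta|=|Z\cdot(\eta-\epsilon r)|>k .
\]
Thus $\tilde F\in\mathcal O_k$. The intersection of these sets over $k$ and $i$ is the required residual set.
\end{proof}

\section{Two smooth systems}\label{sec:examples}

The smooth system of \cite{SCT} is $\dot y_1=f+\mu g$, $\dot y_2=g-\mu f$, where
\[
f=\cos y_1\sin y_2+\alpha\sin2y_1,\qquad g=-\sin y_1\cos y_2+\alpha\sin2y_2,\qquad 0<\alpha<\tfrac12 .
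\]
At $\mu=0$ the heteroclinic cycle is the boundary of the square $[\pi/2,3\pi/2]^2$, and every saddle has $\lambda=(1+2\alpha)/(1-2\alpha)$. By symmetry it is enough to consider the side $y_1=\pi/2$. There $w=\sin y_2$ satisfies $\dot w=-(1-w^2)(1-2\alpha w)$. The bounded adjoint solution is a positive multiple of $(\Psi,0)$, where $\dot\Psi=(w+2\alpha)\Psi$. Explicitly,
\[
\Psi=\Bigl(\frac{1-w}{1-2\alpha w}\Bigr)^{\lambda/2}\Bigl(\frac{1+w}{1-2\alpha w}\Bigr)^{1/(2\lambda)} .
\]
The Melnikov integral is the same multiple of $\int\Psi g\,dt=\int_{\pi/2}^{3\pi/2}\Psi\,dy_2>0$. Theorem \ref{thm:main} now gives, locally uniformly along the open side,
\[
4\mu\log(1/\mu)\,Z\ \longrightarrow\ \frac{(\Psi,\,0)}{\int_{\pi/2}^{3\pi/2}\Psi\,dy_2}.
\]
This profile peaks between the saddles, at $\sin y_2=-2\alpha$. The separatrices are straight, so Theorem \ref{thm:iris} shows that the iris law holds, with critical phase $4\alpha/(1+2\alpha)$. By \eqref{eq:keyu}, the response along the unstable eigenvector diverges at every $\varphi\in(0,1)$. This confirms the picture that the simulations in \cite{SCT} suggested.

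For an explicit counterexample we use a homoclinic system from the family of Sandstede \cite{San}. Let $P=y_1^2(1-y_1)-y_2^2$ and
\[
\begin{pmatrix}\dot y_1\\ \dot y_2\end{pmatrix}=\begin{pmatrix}y_2-\frac13y_1+\frac13y_1^2\\[.5ex] y_1-\frac13y_2-\frac32y_1^2+\frac12y_1y_2\end{pmatrix}+\mu\nabla P .
\]
At $\mu=0$ we have $\dot P=(y_1-\frac23)P$, and the loop $\{P=0,\ y_1\geq0\}$ is homoclinic to the origin. The eigenvalues there are $2/3$ and $-4/3$, so $\lambda=2$. Along the loop $\psi$ is a positive multiple of $\nabla P$, so $M>0$. The incoming separatrix $y_2=-y_1\sqrt{1-y_1}$ has nonzero curvature at the origin. Hence $Z_s\to0$ exactly for $\varphi\in[\frac13,\frac12]$. It diverges on $(0,\frac13)$, where the iris law predicts that it vanishes.

\section{Discussion}

Near a generic heteroclinic bifurcation, the iPRC is a sum of pulses, one for each connection. The shape of each pulse is a bounded adjoint solution, and its height is determined by the eigenvalues, the Melnikov integrals and the coefficients $A_i$. The two exponentials in \eqref{eq:iris} are the tails of neighboring pulses. What the piecewise linear model misses is that the tail of the incoming pulse is normal to the stable manifold, which generically differs from the stable eigenspace.

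\subsection{Sensitivity and control}

The insensitive interval was proposed in \cite{SCT} as a way for a pattern generator to filter its inputs. Theorem \ref{thm:main} shows that this mechanism requires either strong contraction, $\kappa_i\lambda_i^2\ge1+\lambda_i$, or a degeneracy such as a flat stable manifold. Flatness can be forced by symmetry or by invariant coordinate planes. Inside the interval, \eqref{eq:stable} shows that the response at a real saddle is $(\beta_iK_i^0+o(1))/T$. When $K_i^0\ne0$, it therefore decays only like $1/\log(1/\mu)$.

Unequal saddles add a further effect. If $\lambda_i\kappa_i\le1$, a perturbation near $p_i$ changes the next passage time at leading order, which produces the recursion for $\beta_i$ in \eqref{eq:cbeta}. Such a saddle has $\varphi_i^+=0$, and no insensitive interval.

\subsection{Comparison with the homoclinic box model}

Take $N=1$ and a direction $\eta$ with $\ell\cdot\eta\ne0$, such as a generic voltage direction. For $0<\varphi<\lambda/(1+\lambda)$, formula \eqref{eq:main} gives
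\[
TZ\cdot\eta=\frac{\ell\cdot\eta+o(1)}{\sigma}\,(M\mu)^{\varphi-1}.
\]
This is the exponential iPRC of \cite{BMH}, with the reinjection distance identified as $M\mu$. Thus the box model is asymptotically exact on this range of phases. At later phases, the outgoing pulse dominates $Z$ whenever \eqref{eq:noflip} holds.

Our results concern infinitesimal perturbations. The size of the stimuli for which they remain accurate shrinks with $\mu$, and we have not estimated it. We have also not treated saddles with several unstable directions, or unfoldings in which the Melnikov integrals required by (H2) vanish.

\end{document}
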